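# The adaptive-to-model ICM test and its limits: how fast the number of covariates may diverge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Zhu obtained the null limit, the local power and the bootstrap validity of an adaptive-to-model integrated conditional moment test for parametric multiple-index models when $p=o(n^{1/3}/\log n)$. We determine how far these conclusions extend. First, the unmodified test is valid when $p=o(n^{1/2})$. This is sharp, as its size exceeds the nominal level in the Gaussian linear model once $p\asymp n^{1/2}$. Second, for elliptical covariates with unknown covariance, a calibrated version has the same null limit and the same local power for every $p=o(n)$. It needs no sparsity and only two derivatives of the link. No test achieves this power in all such models when $p/n$ stays away from zero. Third, for Gaussian covariates, a further version keeps its level and detects alternatives at distance $n^{-1/2}$ whenever $p/n\to\varrho<1$. This is impossible in general when $p/n\to1$.

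## 1 Introduction

The integrated conditional moment (ICM) test of Bierens (1982) checks a regression model by correlating its residuals with trigonometric functions of the covariates. It degenerates when the number $p$ of covariates grows. Tan and Zhu (2019b), called TZ below, repaired it for the multiple-index model
$$H_0:\quad Y=g(\beta_0^\top X,\vartheta_0)+\varepsilon,\qquad E(\varepsilon\mid X)=0,\tag{1.1}$$
where $g$ is given, $\beta_0\in\mathbb R^{p\times d}$ and $\vartheta_0\in\mathbb R^l$. Their statistic $AICM_n$ evaluates the weights at a few estimated indices. Their main results (Theorems 4.1, 4.4 and 5.1 of the arXiv version) show that it behaves as in fixed dimension if $(p\log n)^3/n\to0$.

Related tests have similar ranges. Tan and Zhu (2019a) need $p=o(n^{1/5})$ for single-index models. For general parametric models, Tan, Guo and Zhu (2022) need $p^3\log^6n=o(n)$, and Hu, Li and Xia (2026) need $p^3\log n=o(n)$. The cross-fitted orthogonal tests of Escanciano (2026) accept nuisance errors of order $o_p(n^{-1/4})$, which for $p$ unrestricted coefficients means $p=o(n^{1/2})$. The same barrier is familiar from M-estimation (He and Shao 2000; Lin et al. 2024). Janková et al. (2020) and Tan, Tang and Zhu (2026) allow $p>n$ under sparsity.

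We ask for the exact range of $p$ without sparsity, and find three thresholds.

| Conclusion | Covariates | Holds when | Can fail when |
|---|---|---|---|
| The test of TZ is valid | eight moments | $p=o(n^{1/2})$ | $p\asymp n^{1/2}$ |
| Some test has its null limit and local power | elliptical | $p=o(n)$ | $p\asymp n$ |
| Some valid test detects $n^{-1/2}$ alternatives | Gaussian | $p/n\to\varrho<1$ | $p/n\to1$ |

The second row is the main contribution. The estimated index differs from the true one by a measurement error with variance of order $p/n$. For elliptical covariates, we imitate the joint law of the two indices exactly by means of one auxiliary direction. This removes the bias to all orders at once. Ellipticity is natural here, because the dimension reduction step of TZ rests on the linearity condition, and that condition holds in all directions exactly for elliptical laws (Eaton 1986).

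Several ingredients come from earlier work. For Gaussian designs, Bellec (2022) and Sawaya, Uematsu and Imaizumi (2024) regard a fitted index as a noisy measurement of the true index, and the latter estimate the link by deconvolution. Eftekhari, Banerjee and Ritov (2019) use Gaussian identities for a pilot direction. Dicker (2014) and Chen, Liu and Mukherjee (2024) estimate signal strength at rate $n^{-1/2}$ when $p\asymp n$. Our correction is a form of regression calibration (Carroll et al. 2006), and Koul and Song (2009) test models with Berkson errors in fixed dimension. Recovering an error variance from three measurements is classical in factor analysis (Anderson and Rubin 1956).

Section 2 treats parameter estimation and Section 3 constructs the statistics. Section 4 gives their limits and the converse results. Section 5 concerns the bootstrap, and Section 6 lists what remains open. All proofs are in the Appendix.

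## 2 Parametric estimation

The data are i.i.d. copies of $(X,Y)$, whose law may change with $n$. The integers $d,l$ are fixed and $p\to\infty$. We assume $EX=0$ and allow any nonsingular covariance matrix. The tests use $X$ only through linear combinations, so we work in coordinates in which $\operatorname{Var}(X)=I_p$. We write $P_n$ for sample means, $\|\cdot\|$ for the Frobenius norm, and $c,c_0$ for positive constants free of $n$.

Put $\theta=(\operatorname{vec}\beta,\vartheta)$ and $g(\theta,x)=g(\beta^\top x,\vartheta)$, with gradient $\dot g$ in $\theta$. The parameter set is $\Theta=\{\|\beta\|\le R\}\times\Theta_2$, with $\Theta_2$ compact and convex. Let $\hat\theta$ minimize $P_n\{Y-g(\theta,X)\}^2$ over $\Theta$.

**(A1)** The partial derivatives of $g$ of orders one and two are bounded and continuous on $\mathbb R^d\times\Theta_2$. We write (A1⁺) if this also holds for order three.

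**(A2)** $E\varepsilon^8\le c$, and $E(u^\top X)^8\le c$ for all unit vectors $u$.

**(A3)** $\Theta$ contains a ball of fixed radius about $\theta_0$, and $E\{g(\theta,X)-g(\theta_0,X)\}^2\ge c_0\|\theta-\theta_0\|^2$ on $\Theta$.

These conditions are not literally nested with those of TZ. They replace a sub-Gaussian assumption by moments, and they make identification quantitative. By (A3), $\Sigma=E\dot g(\theta_0,X)\dot g(\theta_0,X)^\top\succeq c_0I$.

**Theorem 2.1.** *Under $H_0$ and (A1)–(A3), if $p/n\to0$, then $\|\hat\theta-\theta_0\|=O_p(\sqrt{p/n})$.*

## 3 Adaptive-to-model versions of the ICM test

Let $\varphi$ be the standard normal density in the relevant dimension, and let $\mathcal H=L^2(\varphi)$, with norm $\|\cdot\|_\varphi$. Put $w_t(z)=\cos(t^\top z)+\sin(t^\top z)$. A statistic is set to zero whenever its construction breaks down.

### 3.1 Model adaptation and the statistic of Tan and Zhu

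Let $\alpha_y=E\{XI(Y\le y)\}$ and $M=\int\alpha_y\alpha_y^\top dF_Y(y)$.

**(A4)** $M$ has fixed rank $q\ge1$, and its nonzero eigenvalues are at least $c_0$.

Let $B$ be an orthonormal basis of the range of $M$, and put $T=B^\top X$. TZ have $q=d$ under $H_0$, which we do not need.

Cumulative slicing (Zhu, Zhu and Feng 2010) uses the sample covariance $\hat\Sigma_X$ and
$$\hat\alpha_y=\hat\Sigma_X^{-1/2}P_n(X-\bar X)I(Y\le y),\qquad \hat M=P_n\hat\alpha_Y\hat\alpha_Y^\top .$$
Let $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ be the eigenvalues of $\hat M$, and let $\hat q$ minimize $(\hat\lambda_{j+1}^2+c_n)/(\hat\lambda_j^2+c_n)$ over $j$. The estimator $\hat B$ is $\hat\Sigma_X^{-1/2}$ times the leading $\hat q$ eigenvectors.

**Theorem 3.1.** *Assume (A4) and the condition on $X$ in (A2). If $p/n\to0$, $c_n\to0$ and $(p/n)^4=o(c_n)$, then $\mathbb P(\hat q=q)\to1$. Moreover, $\|\hat BO-B\|=O_p(\sqrt{p/n})$ for some random orthogonal matrix $O$.*

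With $c_n=\log n/n$, $\hat{\mathfrak B}=(\hat\beta,\hat B)$ and $\hat\eta_j=Y_j-g(\hat\theta,X_j)$, the statistic of TZ is
$$AICM_n=\|\hat V_n\|_\varphi^2,\qquad \hat V_n(t)=n^{-1/2}\sum_j\hat\eta_jw_t(\hat{\mathfrak B}^\top X_j).$$
It is unchanged when $\hat B$ is rotated, so we take $O=I$.

### 3.2 A calibrated statistic

**(B1)** $X$ is elliptical, hence spherical in our coordinates.

**(B2)** $Y$ and $X$ are conditionally independent given $T$, and $\beta_0=BC_0$ for some $C_0$.

Condition (B2) is the dimension reduction structure assumed by TZ. The elliptical family is unknown. For $\gamma=(\operatorname{vec}C,\vartheta)$ in $\Gamma=\{C\in\mathbb R^{q\times d}:\|C\|\le R\}\times\Theta_2$, write $g(\gamma,s)=g(C^\top s,\vartheta)$. Let $\gamma_0$ correspond to $(C_0,\vartheta_0)$.

Choose $n_1$ with $\sqrt{np}=o(n_1)$ and $n_1=o(n)$, for example $n_1=\lceil n^{3/4}p^{1/4}\rceil$. Set aside three pilot blocks of size $n_1$. Let $P_N$ denote means over the remaining $N=n-3n_1$ observations.

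1. Apply cumulative slicing with ridge $p/n_1$ to each block, obtaining $B_1,B_2,B_3$. Use their common number of columns in place of $q$. Draw a $p\times q$ standard normal matrix $F$.

2. On the main sample, regress $B_2^\top X$, $B_3^\top X$ and $F^\top X$ on $S=B_1^\top X$, without intercept. Write $B_k^\top X=\hat J_k^\top S+\hat e_k$, and call the third residual $\hat e_F$.

3. Let $\hat\Omega$ be the positive semidefinite matrix nearest to $\hat J_3^{-\top}(P_N\hat e_3\hat e_2^\top)\hat J_2^{-1}$, and put
$$S^\#=S+\hat\Omega^{1/2}(P_N\hat e_F\hat e_F^\top)^{-1/2}\hat e_F .$$

4. Let $\tilde\gamma$ minimize $P_N\{Y-g(\gamma,S)\}^2$ over $\Gamma$. Let $\hat\gamma$ be the solution in $\Gamma$ of
$$P_N\{Y-g(\gamma,S^\#)\}\dot g(\gamma,S)=0\tag{3.1}$$
nearest to $\tilde\gamma$. If there is none, take $\hat\gamma=\tilde\gamma$.

With $\tilde\eta_j=Y_j-g(\hat\gamma,S_j^\#)$, define
$$CICM_n=\|\tilde V_n\|_\varphi^2,\qquad\tilde V_n(t)=N^{-1/2}\sum_j\tilde\eta_jw_t(\hat C^\top S_j,S_j).$$
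The integral has the same closed form as in TZ:
$$CICM_n=\frac1N\sum_{j,k}\tilde\eta_j\tilde\eta_k\exp\Big\{-\tfrac12\|\hat C^\top(S_j-S_k)\|^2-\tfrac12\|S_j-S_k\|^2\Big\}.$$

### 3.3 A statistic for proportional dimension

**(C)** $X$ is Gaussian, and (B2) holds for some orthonormal $p\times q$ matrix $B$. Neither $\gamma_0$ nor the law of $(T,Y)$ depends on $n$. A bounded function $\psi:\mathbb R\to\mathbb R^q$ is given for which $A=E\{T\psi(Y)^\top\}$ is invertible.

For a single index with a strictly monotone link and independent additive errors, any bounded strictly increasing $\psi$ will do.

Now use one pilot block of size $n_1=\lfloor(n+p)/2\rfloor$, and let $N=n-n_1$. On the pilot, regress $\psi(Y)$ on $X$ by least squares. Let $B_1$ be the coefficient matrix and RSS the matrix of residual sums of squares and products. Put
$$S=B_1^\top X,\qquad\hat\Lambda=\frac{p\,\mathrm{RSS}}{(n_1-p)^2},\qquad\hat Q=P_NSS^\top,\qquad\hat\nu=(\hat Q,\hat\Lambda).$$
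For $\nu=(Q,\Lambda)$ with $Q\succ\Lambda\succ0$, let $J_\nu=(Q-\Lambda)^{1/2}Q^{-1}$ and
$$m(\gamma,\nu,s)=E\,g\big(\gamma,\;J_\nu s+(I-J_\nu QJ_\nu^\top)^{1/2}\xi\big),\qquad\xi\sim N(0,I_q).$$
Let $\breve\gamma$ minimize $P_N\{Y-m(\gamma,\hat\nu,S)\}^2$ over $\Gamma$, with residuals $\breve\eta_j$. Define
$$PICM_n=\|\breve V_n\|_\varphi^2,\qquad\breve V_n(t)=N^{-1/2}\sum_j\breve\eta_jw_t(S_j).$$

## 4 Asymptotic properties of the test statistics

### 4.1 Limiting null distribution

Put $\mathfrak B_0=(\beta_0,B)$ and $a_t=\Sigma^{-1}E\{\dot g(\theta_0,X)w_t(\mathfrak B_0^\top X)\}$. Define
$$h_t(x)=w_t(\mathfrak B_0^\top x)-a_t^\top\dot g(\theta_0,x),\qquad V_n(t)=n^{-1/2}\sum_{j=1}^n\{Y_j-g(\theta_0,X_j)\}h_t(X_j).$$

**(A5)** $E\{\varepsilon^2h_s(X)h_t(X)\}$ converges pointwise to a function $K(s,t)\not\equiv0$.

Let $V_\infty$ be the centred Gaussian element of $\mathcal H$ with covariance $K$. Then $\|V_\infty\|_\varphi^2$ is the limit in Theorem 4.1 of TZ.

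**Theorem 4.1.** *Assume $H_0$, (A1⁺) and (A2)–(A5). If $p^2/n\to0$, then*
$$AICM_n=\|V_n\|_\varphi^2+O_p(p/\sqrt n)\Rightarrow\|V_\infty\|_\varphi^2 .$$

This range cannot be enlarged, even in the simplest model.

**Theorem 4.2.** *Let $g(u)=u$, $\|\beta_0\|=1<R$, and let $X\sim N(0,I_p)$ and $\varepsilon\sim N(0,1)$ be independent. Suppose $p/\sqrt n\to\kappa\in(0,\infty]$ and $p\le n^{2/3}$. Then, with $B=\beta_0$, in $\mathcal H$,*
$$\hat V_n=V_n+\frac p{\sqrt n}\{b+o_p(1)\},\qquad b(t_1,t_2)=t_2\big\{e^{-(t_1+t_2)^2/3}-e^{-(t_1+t_2)^2/2}\big\}.$$

The last factor never exceeds $4/27$. This is consistent with the good sizes simulated by TZ, where $p/\sqrt n$ is about $0.8$.

**Theorem 4.3.** *Assume $H_0$, (A1)–(A5), (B1) and (B2). If $p/n\to0$, then*
$$CICM_n=\|V_n\|_\varphi^2+o_p(1)\Rightarrow\|V_\infty\|_\varphi^2 .$$

**Theorem 4.4.** *Assume $H_0$, (A1)–(A3) and (C). If $p/n\to\varrho\in(0,1)$, then $PICM_n\Rightarrow\|V_\varrho\|_\varphi^2$, where $V_\varrho$ is a nonzero centred Gaussian element of $\mathcal H$.*

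### 4.2 Limiting distribution under the alternative hypotheses

A local alternative $H_{1n}$ is a sequence of laws with the same distribution of $X$ as under $H_0$, such that
$$E(Y\mid X)=g(\theta_0,X)+n^{-1/2}G_n(X),\qquad EY^8+EG_n(X)^8\le c,$$
and such that the law of the sample is contiguous to its null law. The usual example adds $n^{-1/2}G(X)$ to a model whose error is independent of $X$ and has finite Fisher information.

**Theorem 4.5.**

*(1) Suppose $E\{G_n(X)h_\cdot(X)\}\to\mu$ in $\mathcal H$. Under $H_{1n}$, the statistics of Theorems 4.1 and 4.3 converge in distribution to $\|V_\infty+\mu\|_\varphi^2$, in their respective ranges of $p$.*

*(2) In the setting of Theorem 4.4, suppose that $Y$ remains independent of $X$ given $T$ under $H_{1n}$, and that $G_n\to G(T)$ in $L^2$. Then $PICM_n\Rightarrow\|V_\varrho+\mu_\varrho\|_\varphi^2$. The shift $\mu_\varrho$ vanishes only if $G(T)$ is a linear combination of the components of $\dot g(\gamma_0,T)$.*

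*(3) Let $p/n\to0$. Assume (A1), (A4), (B1), the conditional independence in (B2), and (A2) with $Y$ in place of $\varepsilon$. Suppose $(T,Y)\Rightarrow(T_\infty,Y_\infty)$, and that no $\gamma\in\Gamma$ satisfies $E(Y_\infty\mid T_\infty)=g(\gamma,T_\infty)$ almost surely. Then $\mathbb P(CICM_n\ge c_1n)\to1$ for some $c_1>0$.*

The directions excluded in part (2) merely move the parameter inside the null model.

### 4.3 Optimality of the ranges

Fix a level $\tau\in(0,1)$. Let $c_\tau$ be the upper $\tau$-quantile of $\|V_\infty\|_\varphi^2$, and put $\pi(\mu)=\mathbb P(\|V_\infty+\mu\|_\varphi^2>c_\tau)$.

**Theorem 4.6.**

*(1) Let $\varrho,\epsilon>0$. There are $\lambda,a>0$ with the following property. Take $g(u)=\lambda\sin u$, with independent $X\sim N(0,I_p)$ and $\varepsilon\sim N(0,1)$, and the alternative*
$$Y=(\lambda-an^{-1/2})\sin X_1+\varepsilon,$$
*where $X_1$ is the first coordinate. Then $\pi(\mu)>1-\epsilon$. However, if $\liminf p/n\ge\varrho$, every test whose size is at most $\tau+o(1)$ uniformly over $1\le\|\beta_0\|\le2$ has power at most $\tau+\epsilon+o(1)$.*

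*(2) Let $X$ be Gaussian, $T$ a linear form in $X$ with variance one, and $\xi$ an independent standard normal variable. Let*
$$Y=\sin\big(rT+\sqrt{1-r^2}\,\xi\big).$$
*Then $r=2^{-1/2}$ gives a null model with $g(u)=e^{-1/4}\sin u$, and $r=2^{-1/2}+an^{-1/2}$ gives a local alternative with $\mu_\varrho\ne0$ for every $a\ne0$ and $0<\varrho<1$. Suppose $\liminf p/n\ge1$. If a test has size at most $\tau+o(1)$ uniformly over the covariance matrix and the linear form, then for every $a$ its infimal power over them is at most $\tau+o(1)$.*

The first proof uses a spherical mixture, as in Ingster, Tsybakov and Verzelen (2010). For the related obstruction that an unknown covariance creates in estimating explained variance, see Kong and Valiant (2018).

## 5 Bootstrap approximation

Let $v_j$ be i.i.d. bounded multipliers with mean zero and variance one, independent of the data. The wild bootstrap of TZ refits $\theta$ to the responses $g(\hat\theta,X_j)+\hat\eta_jv_j$ and recomputes $AICM_n$ with $\hat{\mathfrak B}$ held fixed.

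For the new statistics we attach the multipliers to projected weights, as in Sant'Anna and Song (2019). Let $\tilde h_{tj}$ be the residuals from regressing $w_t(\hat C^\top S_j,S_j)$ on $\dot g(\hat\gamma,S_j)$, and put
$$CICM_n^*=\Big\|N^{-1/2}\sum_jv_j\tilde\eta_j\tilde h_{\cdot j}\Big\|_\varphi^2 .$$
Let $\breve h_{tj}$ be the residuals from regressing $w_t(S_j)$ on $\partial_\gamma m(\breve\gamma,\hat\nu,S_j)$. Let $\hat{\mathcal M}_t=P_N\breve h_t\,\partial_\nu m(\breve\gamma,\hat\nu,S)$, a linear functional on pairs of symmetric matrices. Put $\sigma_n^2=1/p+2/(n_1-p)$ and $\mathcal G=(\mathcal N+\mathcal N^\top)/\sqrt2$, where $\mathcal N$ is an independent $q\times q$ standard normal matrix. Then $PICM_n^*$ is the squared $\mathcal H$-norm of
$$N^{-1/2}\sum_jv_j\breve\eta_j\breve h_{tj}-\hat{\mathcal M}_t\Big[N^{-1/2}\sum_jv_j(S_jS_j^\top-\hat Q),\ \sqrt N\sigma_n\hat\Lambda^{1/2}\mathcal G\hat\Lambda^{1/2}\Big].$$
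Each test rejects when its statistic exceeds the upper $\tau$-quantile of its bootstrap law.

**Theorem 5.1.**

*(1) In the settings of Theorems 4.1, 4.3, 4.4 and 4.5(1)–(2), the bootstrap law converges weakly, in probability, to the corresponding null limit. The tests have asymptotic size $\tau$. Their limiting local power exceeds $\tau$ whenever the shift is nonzero, and it equals $\pi(\mu)$ for both $AICM_n$ and $CICM_n$.*

*(2) In the setting of Theorem 4.5(3), the power of the calibrated test tends to one.*

*(3) In the setting of Theorem 4.2, the size of the test of TZ tends to $\pi(\kappa b)>\tau$ if $\kappa<\infty$, and to one if $\kappa=\infty$.*

## 6 Discussions

The restriction $p=o(n^{1/3}/\log n)$ is not intrinsic. The original statistic works up to $n^{1/2}$, and for elliptical covariates calibration carries its conclusions to the whole attainable range $p=o(n)$.

Some limitations remain. Beyond $n^{1/2}$ we prove nothing for non-elliptical covariates. The proportional theory needs Gaussian covariates and given $q$ and $\psi$, so that test does not select the structural dimension. Theorem 4.6(2) uses ill-conditioned covariance matrices and does not exclude a larger range under spectral bounds. We do not treat local alternatives at rates slower than $n^{-1/2}$. Finally, both new tests split the sample, and we have not studied their finite-sample behaviour numerically.

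## 7 Appendix

We write $\lesssim$ for inequality up to a constant, and $E^*$ for expectation given the data.

**Lemma 7.1.** *Let $\xi_j(t)$ be i.i.d. centred random functions, with a law that may depend on $n$. Suppose $\sup_t\{E\xi(t)^4+E\|\nabla\xi(t)\|^2\}\le c$ and that their covariance converges pointwise. Then $n^{-1/2}\sum\xi_j$ converges in $\mathcal H$ to the Gaussian element $V$ with the limiting covariance. The conditional law of $n^{-1/2}\sum v_j\xi_j$ converges in probability to the same limit.*

*Proof.* Finitely many Hermite coefficients converge jointly, by Lyapunov's theorem and dominated convergence. For any $f$, the squared coefficients of degree above $k$ sum to at most $\|\nabla f\|_\varphi^2/k$, which gives tightness. The same argument shows that sums with two independent multiplier sequences converge to two independent copies of $V$. Hence, for bounded continuous $\Phi$, the variable $E^*\Phi(n^{-1/2}\sum v_j\xi_j)$ has mean tending to $E\Phi(V)$ and variance tending to zero. $\square$

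If $V\ne0$, the Karhunen–Loève expansion writes $\|V+\mu\|_\varphi^2$ as a constant plus a weighted sum of independent noncentral $\chi^2_1$ variables. Its law is therefore continuous. It is also strictly stochastically larger for $\mu\ne0$ than for $\mu=0$.

**Lemma 7.2.** *Let $f_{\nu,t}$ be functions of one observation, with $\nu$ in a space of fixed dimension. Suppose $|f_{\nu,t}-f_{\nu',t}|\le\|\nu-\nu'\|\mathcal E_t$ and $\int E\mathcal E_t^2\varphi\,dt\le c$. Then*
$$E\sup_{\|\nu-\nu_0\|\le\delta}\big\|\sqrt N(P_N-E)(f_{\nu,\cdot}-f_{\nu_0,\cdot})\big\|_\varphi^2\lesssim\delta^2 .$$

*Proof.* For each $t$, the class has envelope $\delta\mathcal E_t$ and polynomial uniform covering numbers. The maximal inequality of van der Vaart and Wellner (1996, Theorem 2.14.1) bounds the expected squared supremum by $c\delta^2E\mathcal E_t^2$. Now integrate in $t$. $\square$

**Lemma 7.3.** *Let $Z\in\mathbb R^q$ be spherical, and let $f\in C^2$ have $\|\nabla^2f\|\le H$. For $q\times q$ matrices $L_0,L_1$,*
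$$|Ef(L_1Z)-Ef(L_0Z)|\le H\,E\|Z\|^2\,\|L_1L_1^\top-L_0L_0^\top\| .$$

*Proof.* The law of $LZ$ depends only on $LL^\top$. By continuity we may assume that both $\Omega_i=L_iL_i^\top$ are positive definite. Condition on $\|Z\|=r$, and let $L_s=\{(1-s)\Omega_0+s\Omega_1\}^{1/2}$. Let $Z'$ be uniform on the ball of radius $r$. The divergence theorem gives
$$\frac d{ds}Ef(L_sZ)=E\{Z^\top\dot L_s^\top\nabla f(L_sZ)\}=\frac{r^2}{2q}E\operatorname{tr}\{\nabla^2f(L_sZ')(\Omega_1-\Omega_0)\}.$$
Integrate over $s$ and $r$. $\square$

**Proof of Theorem 2.1.** For later use, we allow responses $g(\theta_0,X_j)+\xi_j+s_j$. Here $(X_j,\xi_j)$ are i.i.d. with $E(\xi\mid X)=0$ and $E\xi^4\le c$, and the $s_j$ are arbitrary with $P_ns^2=O_p(p/n)$.

Put $f_\theta=g(\theta,\cdot)-g(\theta_0,\cdot)$ and $D_x\theta=(\beta^\top x,\vartheta)$. Then $|f_\theta(x)-f_{\theta'}(x)|\lesssim\|D_x(\theta-\theta')\|$. The minimizer satisfies
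$$P_nf_{\hat\theta}^2\le4P_n\xi f_{\hat\theta}+4P_ns^2.\tag{7.1}$$
The contraction inequality of Maurer (2016) states that, if $|\phi_j(\theta)-\phi_j(\theta')|\le\|u_j(\theta)-u_j(\theta')\|$, then for independent random signs
$$E\sup_\theta\sum_j\epsilon_j\phi_j(\theta)\le\sqrt2\,E\sup_\theta\sum_{j,k}\epsilon_{jk}u_{jk}(\theta).$$
Together with symmetrization, it gives, for suprema over $\|\theta-\theta_0\|\le r$,
$$E\sup|P_n\xi f_\theta|\lesssim r\sqrt{p/n},\qquad E\sup|(P_n-E)\min(f_\theta^2,L^2r^2)|\lesssim Lr^2\sqrt{p/n}.$$
On the shell $r/2<\|\theta-\theta_0\|\le r$, a large fixed $L$ gives
$$E\min(f_\theta^2,L^2r^2)\ge Ef_\theta^2-Ef_\theta^4/(Lr)^2\ge c_0r^2/8 .$$
Take $r=2^k\sqrt{p/n}$. On the event $P_ns^2\le c_0r^2/128$, (7.1) shows that $\hat\theta$ lies in this shell with probability $O(\sqrt{p/n}+2^{-k})$. There are $O(\log(n/p))$ shells. Sum over $k\ge k_0$ and let $k_0\to\infty$. $\square$

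**Proof of Theorem 3.1.** When the fourth moments of unit linear forms are bounded, $\lambda_{\min}(P_nXX^\top)\ge1-O_p(\sqrt{p/n})$ (Oliveira 2016). Also $\|\bar X\|^2=O_p(p/n)$. Hence $\|\hat\Sigma_X^{-1}\|_{op}=O_p(1)$. Write
$$\hat\alpha_y=\hat\Sigma_X^{1/2}\alpha_y+\hat\Sigma_X^{-1/2}e_y,\qquad e_y=P_n(X-\bar X)\{I(Y\le y)-\alpha_y^\top X\}.\tag{7.2}$$
We have $\|\alpha_y\|\le1$, and $\alpha_y\in\operatorname{span}(B)$ for $F_Y$-almost every $y$. The vector $X\{I(Y\le y)-\alpha_y^\top X\}$ is centred, with second moment $O(p)$. Conditioning on $Y_k$ and separating the $k$th summand gives $n^{-1}\sum_k\|e_{Y_k}\|^2=O_p(p/n)$.

Thus the matrix with columns $n^{-1/2}\hat\alpha_{Y_k}$ is within $O_p(\sqrt{p/n})$ of the matrix with columns $n^{-1/2}\hat\Sigma_X^{1/2}\alpha_{Y_k}$. The latter has rank $q$. Its nonzero singular values stay away from zero and infinity, because $B^\top\hat\Sigma_XB-I$ and $B^\top(P_n\alpha_Y\alpha_Y^\top-M)B$ are $O_p(n^{-1/2})$.

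Weyl's inequality gives $\hat\lambda_{q+1}=O_p(p/n)$, while $\hat\lambda_1,\dots,\hat\lambda_q$ stay away from zero and infinity. By Wedin's theorem, a rotation of the leading eigenvectors is within $O_p(\sqrt{p/n})$ of $\hat\Sigma_X^{1/2}B$. Multiplication by $\hat\Sigma_X^{-1/2}$ proves the rate.

The eigenvalue ratio is $O_p(p^2/n^2+c_n)$ at $j=q$. It is bounded below for $j<q$, and it is at least $c_n/\{O_p(p^2/n^2)+c_n\}$ for $j>q$. Since $(p^2/n^2+c_n)^2=o(c_n)$, the minimum is at $q$ with probability tending to one. $\square$

**Proof of Theorem 4.1.** We treat the statistic and its bootstrap version together. Let $\tilde X=(1,X^\top)^\top$. For any variable $W$ with $EW^4\le c$, we have $\|EW\tilde X\tilde X^\top\|_{op}\lesssim1$ and $E\|(P_n-E)W\tilde X\tilde X^\top\|^2\lesssim p^2/n$. Hence
$$E\|P_nW\tilde X\tilde X^\top\|_{op}^2\lesssim1.\tag{7.3}$$
In particular $P_nf_{\hat\theta}^2=O_p(p/n)$. The bootstrap responses are $g(\theta_0,X)+v\varepsilon+(1-v)f_{\hat\theta}(X)$. The proof of Theorem 2.1 therefore gives $\|\hat\theta^*-\theta_0\|=O_p(\sqrt{p/n})$ for the refitted estimator.

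For $\omega=(\theta_1,\theta_2,\mathfrak B)$, define
$$\Psi_t(\omega)=\big[v\{\varepsilon-f_{\theta_1}(X)\}+f_{\theta_1}(X)-f_{\theta_2}(X)\big]\big[w_t(\mathfrak B^\top X)-a_t^\top\dot g(\theta_2,X)\big].$$
By the normal equations, $\hat V_n=\sqrt nP_n\Psi(\hat\theta,\hat\theta,\hat{\mathfrak B})$ when $v\equiv1$. The bootstrap process is $\sqrt nP_n\Psi(\hat\theta,\hat\theta^*,\hat{\mathfrak B})$ when $v$ is the multiplier. In both cases the argument is $\omega_0+\Delta$, where $\omega_0=(\theta_0,\theta_0,\mathfrak B_0)$ and $\|\Delta\|=O_p(\sqrt{p/n})$.

Both factors of $\Psi_t$ are functions of $D_X\omega=(D_X\theta_1,D_X\theta_2,\mathfrak B^\top X)$. The first has bounded derivatives of orders one and two. The second, with its derivatives of these orders, is bounded by a multiple of $\mathcal E_t=1+\|t\|^2+\|D_Xa_t\|$. Here $\|a_t\|\lesssim1$, since $a_t^\top\Sigma a_t\le2$. Consequently
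$$|\Psi_t(\omega_0+\Delta)-v\varepsilon h_t(X)-\Delta^\top\nabla\Psi_t(\omega_0)|\lesssim(1+|\varepsilon|)\mathcal E_t\|D_X\Delta\|^2 .$$
The gradient is centred, because $E(\varepsilon\mid X)=0$ and $E\dot g(\theta_0,X)h_t(X)=0$. Its second moment is $O\{p(1+\|t\|^2)^2\}$. So the linear term contributes $O_p(\sqrt p\|\Delta\|)$ in $\mathcal H$. By (7.3), the remainder contributes $O_p(\sqrt n\|\Delta\|^2)$. Thus
$$\sqrt nP_n\Psi(\omega_0+\Delta)=\sqrt nP_nv\varepsilon h(X)+O_p(p/\sqrt n).\tag{7.4}$$
Lemma 7.1 applies to $\varepsilon h_t(X)$ by (A2) and (A5). $\square$

**Proof of Theorem 4.2.** Put $U=\beta_0^\top X$ and $\Pi=I-\beta_0\beta_0^\top$. The Gaussian vector $\Pi X$ is independent of $(U,\varepsilon)$. Conditioning on all $(U_j,\varepsilon_j)$ gives, for functions $r,r'$ of $(U,\varepsilon)$ with finite fourth moments,
$$\frac np(P_nr\Pi X)^\top(P_nr'\Pi X)\to E(rr')\quad\text{in }L^2.\tag{7.5}$$
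If $|r|\le1+|\varepsilon|$, then
$$E\|(P_n-E)rXX^\top\|_{op}^2\lesssim(p\log n)/n .\tag{7.6}$$
For the block $\Pi XX^\top\Pi$ this follows conditionally from Bernstein's inequality and a net of the sphere. The other blocks need only a variance calculation. Chevet's inequality (Vershynin 2018) gives $\sup_{\|u\|=1}P_n|u^\top X|^3=O_p(1+p^{3/2}/n)=O_p(1)$. When $r$ depends on $t$ below, these bounds grow polynomially in $t$, so all remainders are negligible in $\mathcal H$.

*Step 1: the estimated directions.* Let $f$ be the $N(0,2)$ density of $Y$. Since $E(U\mid Y)=Y/2$, we have $\alpha_y=-f(y)\beta_0$. The nonzero eigenvalue of $M$ is $\lambda=\int f^3=(4\pi\sqrt3)^{-1}$. Put
$$k(y)=-\lambda^{-1}\int_y^\infty f^2,\qquad\zeta_1=\varepsilon,\qquad\zeta_2=k(Y)-Ek(Y)-U .$$
We claim that $\delta_1=\hat\beta-\beta_0$ and $\delta_2=\hat B-\beta_0$ satisfy
$$\delta_i=P_n\zeta_i\Pi X+o_p(\sqrt{p/n}).\tag{7.7}$$
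For $i=1$ this follows from (7.6) and $p\to\infty$.

For $i=2$, let $\hat u=\hat\Sigma_X^{1/2}\hat B$, and let $\hat F$ be the empirical law of $Y$. The eigenvalue equation and (7.2) give
$$\Pi\hat B=\hat\lambda_1^{-1}\Pi\hat\Sigma_X^{-1}\int e_y\,(\hat\alpha_y^\top\hat u)\,d\hat F(y).$$
Here $\hat\lambda_1\to\lambda$, $\|\hat\Sigma_X-I\|_{op}\to0$ and $\int(\hat\alpha_y^\top\hat u+f(y))^2d\hat F\to0$, in probability. Hence
$$\Pi\hat B=-\lambda^{-1}\int\Pi e_yf(y)\,d\hat F(y)+o_p(\sqrt{p/n}).$$
The main term equals $P_n\hat\zeta\Pi X$, where $\hat\zeta$ depends only on the pairs $(U_j,Y_j)$ and $P_n(\hat\zeta-\zeta_2)^2=o_p(1)$. Conditioning lets us replace $\hat\zeta$ by $\zeta_2$. Finally, $\hat B^\top\hat\Sigma_X\hat B=1$ and $\|\Pi\hat\Sigma_X\beta_0\|=O_p(\sqrt{p/n})$ give $\beta_0^\top\delta_2=O_p(n^{-1/2}+p/n)$. This proves (7.7).

*Step 2: the drift.* Let $w_{t,i}$ be the partial derivatives of $w_t$ at $(U,U)$. By the normal equations,
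$$\hat V_n(t)=\sqrt nP_n(\varepsilon-\delta_1^\top X)\Big\{h_t+\sum_iw_{t,i}\delta_i^\top X+R_t\Big\},$$
where $R_t$ is the second-order Taylor remainder. By (7.5)–(7.7), up to $o_p(1)$,
$$\frac np\delta_1^\top P_nXh_t=E\varepsilon h_t=0,\qquad\frac np\delta_i^\top P_n\varepsilon w_{t,i}X=E\varepsilon\zeta_iw_{t,i},$$
$$\frac np\delta_1^\top(P_nw_{t,i}XX^\top)\delta_i=E(\varepsilon\zeta_i)\,Ew_{t,i}.$$
The quadratic part of $P_n\varepsilon R_t$ is $o_p(p/n)$, by (7.6) and $E(\varepsilon\mid X)=0$. All remaining terms are cubic in the $\delta_i^\top X$. Their sample mean is $O_p\{\sqrt{\log n}\,(p/n)^{3/2}\}=o_p(p/n)$.

The drift is therefore $b(t)=\sum_i\operatorname{Cov}(\varepsilon\zeta_i,w_{t,i})$. The term $i=1$ vanishes by independence. Since $k'(y)=\sqrt3e^{-y^2/2}$, Gaussian integration by parts gives
$$E(\varepsilon\zeta_2\mid U)=E\{k'(Y)\mid U\}=\sqrt{3/2}\,e^{-U^2/4}.$$
With $s=t_1+t_2$, we have $w_{t,2}=t_2(\cos sU-\sin sU)$. The covariance is $t_2(e^{-s^2/3}-e^{-s^2/2})$, as claimed. $\square$

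**Proof of Theorem 4.3.**

*Step 1: the pilots are almost orthogonal outside $\operatorname{span}(B)$.* Write $B_k=BA_k+W_k$ with $B^\top W_k=0$. Theorem 3.1 gives $\|W_k\|^2=O_p(p/n_1)$ and $A_k^\top A_k\to I$ in probability.

If $O$ is orthogonal and $OB=B$, then $(OX,Y)$ has the same law as $(X,Y)$, by (B1) and (B2). Replacing $X$ by $OX$ turns $W_kW_k^\top$ into $OW_kW_k^\top O^\top$. Let $I_k$ indicate the invariant event that $\hat q=q$, $\hat\lambda_q>\hat\lambda_{q+1}$ and $\|W_k\|^2\le c_2p/n_1$ in block $k$. Its probability is close to one for large $c_2$.

By invariance, $E(I_kW_kW_k^\top)$ is a multiple of $I-BB^\top$, and its trace is at most $c_2p/n_1$. For $k\ne j$, independence gives
$$E\,I_kI_j\|W_k^\top W_j\|^2\le\frac{c_2^2p^2}{n_1^2(p-q)}.$$
Hence $Q_{kj}=B_k^\top B_j$ satisfies
$$Q_{kj}=A_k^\top A_j+O_p(\sqrt p/n_1)=A_k^\top A_j+o_p(n^{-1/2}),\qquad k\ne j.\tag{7.8}$$

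Passing to almost surely convergent subsequences, we condition on the pilots and on $F$, and treat them as nonrandom. The only property of $F$ that we use is that $(B_1,F)$ has full column rank. Rotating the basis $B$ changes neither $\|V_n\|_\varphi$ nor the assumptions used below. So we may assume $\|B_1-B\|\to0$.

*Step 2: the calibration.* Define
$$\Omega=Q_{11}(A_1^\top A_1)^{-1}Q_{11}-Q_{11}.$$
Then $\Omega\succeq0$ and $\Omega\to0$. The population regression coefficients are $J_k=Q_{11}^{-1}Q_{1k}$, with residuals $e_k$. By (7.8),
$$J_3^{-\top}E(e_3e_2^\top)J_2^{-1}=Q_{11}Q_{31}^{-1}Q_{32}Q_{12}^{-1}Q_{11}-Q_{11}=\Omega+o(n^{-1/2}).$$
The $e_k$ are linear forms in $X$ whose coefficients tend to zero. The sampling errors of $\hat J_k$ and $P_N\hat e_3\hat e_2^\top$ are therefore $o_p(n^{-1/2})$. Projection onto the positive semidefinite cone is a contraction, so $\hat\Omega=\Omega+o_p(n^{-1/2})$.

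Let $Z$ be the standardized population residual of $F^\top X$ on $S$. The standardized sample residual equals $\hat H(Z-\hat D^\top S)$, where $\hat D$ and $\hat H\hat H^\top-I$ are $O_p(n^{-1/2})$. With $\hat L=\hat\Omega^{1/2}\hat H=o_p(1)$, it follows that
$$S^\#=S+\hat LZ+o_p(n^{-1/2})S,\qquad\hat L\hat L^\top=\Omega+o_p(n^{-1/2}).\tag{7.9}$$

*Step 3: an exact moment restriction.* Put $T'=Q_{11}A_1^{-1}T$ and $S^\circ=S+\Omega^{1/2}Z$. The pairs $(S,T')$ and $(S,S^\circ)$ are linear images of $X$. Both have cross-covariance $Q_{11}$, and $\operatorname{Var}(T')=\operatorname{Var}(S^\circ)=Q_{11}+\Omega$. Since $X$ is spherical, the two pairs have the same law.

Let $\gamma_*$ correspond to $(Q_{11}^{-1}A_1^\top C_0,\vartheta_0)$. Then $\gamma_*\to\gamma_0$ and $g(\gamma_*,T')=g(\theta_0,X)$. Therefore
$$E\{Y-g(\gamma_*,S^\circ)\mid S\}=0.\tag{7.10}$$

*Step 4: expansion.* Let $k_\gamma(s)$ be the pair formed by $\dot g(\gamma,s)$ and the function $t\mapsto w_t(C^\top s,s)$. Put
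$$f_{\gamma,L}=\{Y-g(\gamma,S+LZ)\}k_\gamma(S),\qquad\mathcal J=E\{k_{\gamma_0}(T)\dot g(\gamma_0,T)^\top\}.$$
Fix $\delta_n\to0$. The following statements are uniform over $\|\gamma-\gamma_*\|\le\delta_n$.

Since $g$ is Lipschitz, (7.9) lets us replace $S^\#$ by $S+\hat LZ$, at a cost of $o_p(n^{-1/2})$ in the sample mean.

For bounded $L$, the function $f_{\gamma,L}$ is Lipschitz in $(\gamma,L)$, with envelope $c(1+\|t\|)(1+|Y|+\|S\|+\|Z\|)^3$. Lemma 7.2 and $E\|S-T\|^8\to0$ give
$$\sqrt N(P_N-E)f_{\gamma,L}\big|_{L=\hat L}=\sqrt NP_N\varepsilon k_{\gamma_0}(T)+o_p(1).$$

Given $S$, the vector $Z$ is spherical. By Lemma 7.3 and (7.9), $Ef_{\gamma,L}|_{L=\hat L}=Ef_{\gamma,\Omega^{1/2}}+o_p(n^{-1/2})$. By (7.10),
$$Ef_{\gamma,\Omega^{1/2}}=E\{g(\gamma_*,S^\circ)-g(\gamma,S^\circ)\}k_\gamma(S)=-\{\mathcal J+o(1)\}(\gamma-\gamma_*).$$
Combining these statements, with $u=\sqrt N(\gamma-\gamma_*)$,
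$$\sqrt NP_N\{Y-g(\gamma,S^\#)\}k_\gamma(S)=\sqrt NP_N\varepsilon k_{\gamma_0}(T)-\mathcal Ju+o_p(1+\|u\|).\tag{7.11}$$

*Step 5: conclusion.* The first block of $\mathcal J$ is at least $c_0I$, by (A3). On a large sphere $\|u\|=c_3$, the first block of (7.11) has negative inner product with $u$, with probability close to one. Brouwer's theorem then gives a solution of (3.1) within $O_p(N^{-1/2})$ of $\gamma_*$.

Lemma 7.2 and (A3) give $\tilde\gamma-\gamma_0=o_p(1)$, and hence $\hat\gamma-\gamma_*=o_p(1)$. So (7.11) applies at $\hat\gamma$. Solve its first block for $u$ and substitute in the second. This gives $\tilde V_n=\sqrt NP_N\varepsilon h^T+o_p(1)$, where $h_t^T$ is the residual of $w_t(C_0^\top T,T)$ after $L^2$ projection on $\dot g(\gamma_0,T)$.

The components of $\dot g(\theta_0,X)$ span the same space as those of $\dot g(\gamma_0,T)$ together with functions of $T$ times components of $(I-BB^\top)X$. These products are orthogonal to all functions of $T$, since $E\{(I-BB^\top)X\mid T\}=0$. Hence $h_t^T=h_t(X)$. Since $N/n\to1$, the result follows from Lemma 7.1. $\square$

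**Proof of Theorem 4.4.** Rotate $B$ so that $A$ is symmetric positive definite. The matrix $\Sigma_E=E\psi(Y)\psi(Y)^\top-A^\top A$ is also positive definite, because a bounded variable cannot equal a nonzero linear form in $T$. Write $B_1=BA_1+W$ with $B^\top W=0$, and put $\Lambda=W^\top W$.

*Step 1: the pilot.* We show that, with $\Lambda_0=2\varrho(1-\varrho)^{-1}\Sigma_E$,
$$A_1\to A,\qquad\Lambda\to\Lambda_0,\qquad\sigma_n^{-1}(\hat\Lambda-\Lambda)\Rightarrow\Lambda_0^{1/2}\mathcal G\Lambda_0^{1/2}.\tag{7.12}$$
Condition on the pilot values of $(T,Y)$, and project out the $q$ columns of the data matrix $\mathbf T$. Then $W$ and RSS come from regressing an $(n_1-q)\times q$ matrix $\mathbf E$ on an independent $(n_1-q)\times(p-q)$ standard normal matrix $\mathbf Z$. Moreover, $\mathbf E^\top\mathbf E/n_1\to\Sigma_E$.

By rotation invariance, we may replace $\mathbf E$ by $\Xi D$. Here $\Xi$ is an independent standard normal matrix, and $D=(\Xi^\top\Xi)^{-1/2}(\mathbf E^\top\mathbf E)^{1/2}\to\Sigma_E^{1/2}$. Normal regression theory gives
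$$\Lambda=D^\top\zeta^\top(\mathbf Z^\top\mathbf Z)^{-1}\zeta D,\qquad\mathrm{RSS}=D^\top\mathcal W_1D .$$
In these formulas $\zeta$ is $(p-q)\times q$ standard normal, $\mathcal W_1$ is standard Wishart with $n_1-p$ degrees of freedom, and $\zeta,\mathbf Z,\mathcal W_1$ are independent. By Muirhead (1982, Theorem 3.2.11),
$$\zeta^\top(\mathbf Z^\top\mathbf Z)^{-1}\zeta=(\zeta^\top\zeta)^{1/2}\mathcal W_2^{-1}(\zeta^\top\zeta)^{1/2},$$
where $\mathcal W_2$ is standard Wishart with $n_1-p+q$ degrees of freedom, independent of $\zeta$ and $\mathcal W_1$.

A standard Wishart matrix $\mathcal W$ with $k$ degrees of freedom satisfies $\sqrt k(\mathcal W/k-I)\Rightarrow\mathcal G$. Apply this to $\zeta^\top\zeta$, $\mathcal W_1$ and $\mathcal W_2$. The delta method gives the last two claims in (7.12).

Let $\boldsymbol\Psi$ and $\mathbf X$ be the pilot data matrices of $\psi(Y)$ and $X$. The normal equations give $A_1=(\mathbf T^\top\mathbf T)^{-1}\mathbf T^\top(\boldsymbol\Psi-\mathbf XW)$. Conditionally, $\mathbf T^\top\mathbf X(I-BB^\top)$ is Gaussian and independent of $W$. Hence $\mathbf T^\top\mathbf XW=O_p(\sqrt n)$, and $A_1\to A$.

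*Step 2: identification.* Given the pilot, $S=A_1^\top T+\Lambda^{1/2}\xi$, with $\xi$ standard normal and independent of $(T,Y)$. Put $Q=A_1^\top A_1+\Lambda$ and $\nu=(Q,\Lambda)$. Let $O=A_1(A_1^\top A_1)^{-1/2}$, which is orthogonal and tends to $I$. The conditional law of $O^\top T$ given $S$ is $N(J_\nu S,I-J_\nu QJ_\nu^\top)$. Hence
$$\eta=Y-m(\gamma_*,\nu,S)\quad\text{satisfies}\quad E(\eta\mid S)=0,$$
where $\gamma_*$ corresponds to $(O^\top C_0,\vartheta_0)$.

In the limit model, with $(A_1,\Lambda)=(A,\Lambda_0)$, the map $f\mapsto E\{f(T)\mid S\}$ is injective on $L^2$, by completeness of the normal location family. It sends $g(\gamma,T)$ to $m$ and $\dot g(\gamma,T)$ to $\partial_\gamma m$. By (A3), the limiting least squares criterion has the unique minimizer $\gamma_0$, and $E\,\partial_\gamma m\,\partial_\gamma m^\top$ is nonsingular there.

*Step 3: expansion.* Near the limit of $\nu$, the function $m$ has two continuous derivatives in $(\gamma,\nu)$, bounded by polynomials in $\|s\|$. Also $\hat\nu-\nu=O_p(n^{-1/2})$. By Lemma 7.2 and Step 2, $\breve\gamma$ is consistent.

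Let $k=(\partial_\gamma m,w_t)$ and $u=\sqrt N(\breve\gamma-\gamma_*)$. Lemma 7.2, Taylor's formula and $E(\eta\mid S)=0$ give
$$\sqrt NP_N\breve\eta\,k(\breve\gamma,\hat\nu,S)=\sqrt NP_N\eta k-E(k\,\partial_\gamma m^\top)u-E(k\,\partial_\nu m)\big[\sqrt N(\hat\nu-\nu)\big]+o_p(1+\|u\|).$$
The first block on the left vanishes by the normal equations. Let $h_t^\circ(S)$ be the residual of $w_t(S)$ after projection on $\partial_\gamma m$, and put $\mathcal M_t=E(h_t^\circ\partial_\nu m)$. Eliminating $u$ yields
$$\breve V_n(t)=\sqrt NP_N\big\{\eta h_t^\circ-\mathcal M_t[SS^\top-Q,0]\big\}-\mathcal M_t\big[0,\sqrt N(\hat\Lambda-\Lambda)\big]+o_p(1).\tag{7.13}$$
Given the pilot, the first term has a Gaussian limit that does not depend on the pilot, by Lemma 7.1. The second term has an independent Gaussian limit, by (7.12). Their sum is $V_\varrho$.

The three terms in (7.13) are uncorrelated in the limit, so $\operatorname{Var}V_\varrho(t)\ge E\eta^2(h_t^\circ)^2$. Given $S$, the law of $(T,Y)$ is equivalent to its unconditional law, and $Y$ is not constant. Thus $E(\eta^2\mid S)>0$. The functions $w_t$ span an infinite-dimensional space, so $h_t^\circ\not\equiv0$, and $V_\varrho\ne0$. $\square$

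**Proof of Theorem 4.5.** (1) By contiguity, the expansions in Theorems 4.1 and 4.3 hold with $o_p(1)$ remainders under $H_{1n}$. Contiguity also forces the total variation distance between the laws of one observation to vanish. With the moment bounds, this shows that the covariance of $V_n$ still tends to $K$. Its mean tends to $\mu$, and Lemma 7.1 applies.

(2) The proof of (7.12) uses only the conditional independence and the limiting moments of $(T,\psi(Y))$, so (7.12) remains true. Expansion (7.13) persists by contiguity. Its mean tends to
$$\mu_\varrho(t)=\{(1-\varrho)/2\}^{1/2}E\{G(T)h_t^\circ(S)\},$$
computed in the limit model. By uniqueness of Fourier transforms, this vanishes only if $E\{G(T)\mid S\}$ is a linear combination of the components of $E\{\dot g(\gamma_0,T)\mid S\}$. Injectivity gives the claim.

(3) Steps 1 and 2 of the proof of Theorem 4.3 do not use $H_0$. They give $P_N\|S^\#-T\|^2+P_N\|S-T\|^2=o_p(1)$. Lemma 7.2 and uniform integrability then yield
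$$CICM_n/N\ge\inf_{\gamma\in\Gamma}\big\|E\{Y_\infty-g(\gamma,T_\infty)\}w_\cdot(C^\top T_\infty,T_\infty)\big\|_\varphi^2-o_p(1).$$
The norm is continuous in $\gamma$, and it is positive by uniqueness of Fourier transforms. Since $\Gamma$ is compact, the infimum is positive. $\square$

**Proof of Theorem 4.6.** Both null models satisfy our conditions when $R>2$. In particular, $E(\sin\beta^\top X-\sin\beta_0^\top X)^2$ depends only on the Gram matrix of $(\beta,\beta_0)$, vanishes only at $\beta_0$, and has a positive definite Hessian there. This gives (A3). Also $E(TY)\ne0$, which gives (A4), and (C) with $\psi(y)=y$ on $[-1,1]$ in part (2).

(1) Here $h_t$ is the residual of $w_t(X_1,X_1)$ after projection on $X_1\cos X_1$, so it does not depend on $\lambda$. The shift $\mu(t)=-aE(h_t\sin X_1)$ is nonzero and proportional to $a$. Fix $a$ so large that $\pi(\mu)>1-\epsilon$, and let $\lambda\le1/2$.

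Define $\delta$ by $\lambda e^{-\delta^2/2}=\lambda-an^{-1/2}$. Then $n\lambda^2\delta^4\to4a^2$. Consider the null parameters $\beta_u=(1,\delta u)$, with $u$ uniform on the unit sphere of $\mathbb R^{p-1}$. The null and alternative regression functions differ by
$$f_u=\lambda\{\sin\beta_u^\top X-e^{-\delta^2/2}\sin X_1\}.$$
We have $|f_u|\le1$ and $Ef_u^4\lesssim\lambda^4\delta^4$. With $z=u^\top u'$, a Gaussian calculation gives
$$Ef_uf_{u'}=\lambda^2e^{-1-\delta^2}\{\sinh(1+\delta^2z)-\sinh1\}\le c_4\lambda^2\delta^2z+c\lambda^2\delta^4z^2,$$
where $c_4=e^{-1-\delta^2}\cosh1<1$.

Let $\mathcal L$ be the likelihood ratio of the null mixture to the alternative. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$E\mathcal L^2=E_{u,u'}\big(Ee^{f_uf_{u'}}\big)^n\le E_{u,u'}\exp\{c_4n\lambda^2\delta^2z+cn\lambda^2\delta^4z^2+cn\lambda^4\delta^4\}.$$
Now $Ee^{sz}\le e^{s^2/\{2(p-1)\}}$, and $z\to0$ boundedly in probability. By the Cauchy–Schwarz inequality,
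$$\limsup E\mathcal L^2\le\exp\{ca^2\lambda^2(1+1/\varrho)\}$$
with an absolute constant $c$. For small $\lambda$, the total variation distance is eventually below $\epsilon$.

(2) We have $E(Y\mid X)=e^{-(1-r^2)/2}\sin(rT)$. Put $r_0=2^{-1/2}$. The alternatives are contiguous, since they are images of a regular Gaussian family. They have
$$G(T)=ae^{-1/4}\{r_0\sin(r_0T)+T\cos(r_0T)\},$$
which is not a multiple of $T\cos(r_0T)$. So $\mu_\varrho\ne0$.

For the lower bound, take $X=(X',\,\delta T+u^\top X')$, where $X'\sim N(0,I_{p-1})$ is independent of $(T,\xi)$. Give $u$ the prior $N(0,I_{p-1})$. For every $u$ and $\delta>0$, the vector $X$ is nondegenerate Gaussian, and $T$ is a linear form in $X$. Reveal also $Z=rT+\sqrt{1-r^2}\,\xi$, which determines $Y$.

Use bold letters for the data. Let $\Pi$ project onto the orthogonal complement of the column space of $\mathbf X'$. Its rank is $(n-p+1)_+=o(n)$. The data are equivalent to
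$$\mathbf X',\qquad\mathbf Z,\qquad\Pi\mathbf T,\qquad\mathbf X'u+\delta(I-\Pi)\mathbf T .$$
Given $\mathbf X'$, the vector $\mathbf X'u$ is nondegenerate Gaussian on that column space. Hence, for fixed $n$ and $\delta\to0$, the term $\delta(I-\Pi)\mathbf T$ can be dropped with vanishing error in total variation.

The law of $(\mathbf X',\mathbf Z,u)$ is free of $r$. Given these variables, $\Pi\mathbf T\sim N(r\Pi\mathbf Z,(1-r^2)\Pi)$. The Kullback–Leibler divergence between the two values of $r$ is thus $O\{\operatorname{rank}(\Pi)/n\}=o(1)$. For $\delta=\delta_n$ small enough, the two mixtures merge in total variation. The average power is then at most $\tau+o(1)$. $\square$

**Proof of Theorem 5.1.** (1) For $AICM_n$, use (7.4) and Lemma 7.1.

For $CICM_n$, we have $\hat\gamma-\gamma_0=o_p(1)$, $\hat L=o_p(1)$ and $E\|S-T\|^8\to0$. The regression coefficients that define $\tilde h_t$ are therefore consistent. The Lipschitz bounds from (A1) and Hölder's inequality give
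$$\int P_N\{\tilde\eta\tilde h_t-\varepsilon h_t(X)\}^2\varphi\,dt=o_p(1).$$
This integral is the conditional mean squared distance between the bootstrap process and $\sqrt NP_Nv\varepsilon h(X)$. Lemma 7.1 gives the limit.

For $PICM_n$, the same argument replaces $\breve\eta\breve h_t$, $\hat{\mathcal M}_t$ and $\hat Q$ by their population versions. The multiplier terms then reproduce the first term of (7.13). The term containing $\mathcal G$ reproduces the second, by (7.12).

These convergences in probability persist under contiguous alternatives. The statements on size and power follow from the remark after Lemma 7.1.

(2) Regression residuals satisfy $P_N\tilde h_t^2\le2$. Hence $E^*CICM_n^*\le2\max_j\tilde\eta_j^2=o_p(n)$. The critical value is $o_p(n)$, and Theorem 4.5(3) applies.

(3) Let $H$ be the hat matrix. With probability tending to one, the bootstrap process is $\sqrt nP_nv\hat\eta\hat h_t$, where $\hat h_t=(I-H)w_t(\hat{\mathfrak B}^\top X)$. We have $(I-H)w_t(\mathfrak B_0^\top X)=(I-H)h_t$ and $EXh_t=0$. Therefore
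$$\int P_n(\hat h_t-h_t)^2\varphi\,dt=O_p(p/n).$$
Also $P_n(\hat\eta-\varepsilon)^2=O_p(p/n)$, while $\max_j\hat\eta_j^2$ and $\sup_t\max_jh_t(X_j)^2$ are $O_p(\log n)$. So the conditional mean squared distance to $\sqrt nP_nv\varepsilon h$ is $O_p(p\log n/n)=o_p(1)$.

The critical value thus tends to $c_\tau$. By Theorem 4.2, the statistic tends to $\|V_\infty+\kappa b\|_\varphi^2$ if $\kappa<\infty$, and to infinity otherwise. Since $b\ne0$, the claim follows. $\square$
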